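\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\def\PG{{\rm PG}}
\def\AG{{\rm AG}}
\def\F{{\mathbb F}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\w{\omega}

\begin{document}

\title{Small complete caps in $\PG(4n+3,q)$\\ and in spaces of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a sufficiently large odd prime power. We prove that $\PG(4n+3,q)$, $n\ge 4$, has a complete cap with fewer than $56\,q^{2n+1}$ points, and that $\PG(2n,q)$, $n\ge 10$, has a complete cap of size $O(q^{n-1/2})$ when $q$ is a square. These sizes meet the trivial lower bound up to an absolute constant, whereas the best previous bound has an extra factor of order $\sqrt{\log q}$. Together with earlier results, this determines the order of magnitude of the smallest complete cap, for all $q$, in every odd dimension other than $3$, $7$, $11$ and $15$.
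\end{abstract}

\section{Introduction}

A {\em cap} of the projective space $\PG(r,q)$ is a pointset meeting every line in at most two points, and a line meeting it in two points is a {\em secant}. A cap is {\em complete} if it is maximal with respect to inclusion, that is, if its secants cover the space. Caps of the affine space $\AG(r,q)$ and their completeness are defined in the same way.

Take the points of a complete cap of $\PG(r,q)$ of size $k>r+1$ as the columns of a parity check matrix. With a few sporadic exceptions, the result is a linear $[k,k-r-1,4]_q$ code of covering radius $2$, see \cite{GDT}. The smaller the cap, the smaller the covering density of the code.

Denote by $t_2(r,q)$ the least size of a complete cap of $\PG(r,q)$. Counting the points on the secants gives the trivial lower bound, which is about $\sqrt2\,q^{(r-1)/2}$, and it is an old question whether this is the right order of magnitude. For $q$ even the answer is positive when $r$ is odd, by results of B.~Segre \cite{Segre} and of F.~Pambianco and L.~Storme \cite{PS}. Even dimensions over fields of even square order are treated in \cite{BGMP}. For $q$ odd, A.~Cossidente, B.~Csajb\'ok, G.~Marino and F.~Pavese \cite{CCMP} settled the case $r\equiv1\pmod 4$ by showing that
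\[
t_2(4n+1,q)\le 2(q^{2n}+\dots+q+1).
\]
In the other cases with $q$ odd, the best bounds we know of are probabilistic. The method of J.~H.~Kim and V.~H.~Vu \cite{KV}, extended to higher dimension in \cite{BFMP}, loses a power of $\log q$. Recently J.~Schillewaert and J.~Verstra\"ete \cite{SV} proved that, for fixed $r$,
\begin{equation}\label{SV}
t_2(r,q)\le(1+o(1))\sqrt{(r+1)\,q^{r-1}\log q}.
\end{equation}

Here we remove the logarithm from \eqref{SV} in all large odd dimensions, and also in all large even dimensions if $q$ is a square. We prove that there are absolute constants $q_0$ and $C$ such that, for every odd $q\ge q_0$ and every $r\ge19$,
\[
t_2(r,q)\le
\begin{cases}
56\,q^{(r-1)/2} & \text{if $r$ is odd},\\
C\,q^{(r-1)/2} & \text{if $r$ is even and $q$ is a square},\\
C\,q^{(r-1)/2}\sqrt{\log q} & \text{if $r$ is even and $q$ is not a square},
\end{cases}
\]
see Theorems \ref{odd} and \ref{even}. In the last line the only gain over \eqref{SV} is that the constant does not depend on $r$.

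The main step is the construction of two caps $A,B$ of $\AG(16,q)$, of size $O(q^8)$, with $\lambda A+\mu B=\F_q^{16}$ for all non-zero $\lambda,\mu\in\F_q$. We enlarge them to complete caps in dimensions $18$, $19$ and $21$, and place these over the two halves of the cap of \cite{CCMP}. Several ingredients have a history. Placing parabolas over a cap, and covering a point by secants of opposite quadratic character, are ideas used by M.~Giulietti \cite{G}; see also \cite{DO} for recursive constructions and \cite{GV} for unions of parabolas. The final lifting is in the spirit of A.~Davydov's concatenating constructions \cite{D}. What is new is a pair of caps for which covering depends on two quadratic characters, shared among $24$ pieces of $B$ in such a way that one of the pieces always succeeds.

\section{Preliminaries}

Throughout, $q$ is odd and larger than a suitable absolute constant. The symbols $O$ and $o$ refer to $q\to\infty$ and involve absolute constants only.

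Put $F=\F_{q^2}$. Let $\Tr:F\to\F_q$ be the trace, $\chi$ the quadratic character of $F$, $\square$ the set of squares of $F$ including $0$, and $d$ a fixed non-square of $F$. We shall often use the fact that $\F_q\subset\square$. Lines, planes and caps are always taken over $\F_q$, so that $F^k$ is $\AG(2k,q)$. In particular $\cC=\{z\in F: z^{q+1}=1\}$ is an ellipse of $\AG(2,q)$.

A complete cap of $\AG(N,q)$ is called {\em full} if its secants also cover the hyperplane at infinity. For a cap $\cX$ of $\AG(N,q)$, let $\gamma(\cX)$ be the least size of a complete cap of $\AG(N,q)$ containing $\cX$.

If $\cX\subseteq\F_q^k\times\F_q^l$ and $\w\in\F_q^k$, the {\em fibre} of $\cX$ over $\w$ is $\cX_\w=\{w:(\w,w)\in\cX\}$. We say that $\cX$ {\em lies over} $\Omega$ if $\cX_\w$ is empty for $\w\notin\Omega$. A line projects either injectively or onto a point. Hence a set that lies over a cap, and whose fibres are caps, is a cap. In particular a product of affine caps is a cap.

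For $\alpha\in F\setminus\{0\}$ put $\cP(\alpha)=\{(x,x^2/\alpha):x\in F\}$. This is a cap of $F^2$, and $\lambda\cP(\alpha)=\cP(\lambda\alpha)$ for $\lambda\neq0$. We shall use the identities
\begin{align}
&\frac{\xi^2}{\alpha}+\frac{\eta^2}{\beta}=\frac{(\xi+\eta)^2}{\alpha+\beta}+\frac{(\beta\xi-\alpha\eta)^2}{\alpha\beta(\alpha+\beta)} &&\text{if } \alpha\beta(\alpha+\beta)\ne0, \label{id1}\\
&\lambda\xi^2+\mu\eta^2=(\lambda\xi+\mu\eta)^2+\lambda\mu(\xi-\eta)^2 &&\text{if }\lambda+\mu=1. \label{id2}
\end{align}

\begin{lemma}\label{sum}
Let $\alpha,\beta\in F\setminus\{0\}$.
\begin{enumerate}[\rm(i)]
\item If $\alpha+\beta\ne0$, then $(x,y)\in\cP(\alpha)+\cP(\beta)$ if and only if $\alpha\beta\left((\alpha+\beta)y-x^2\right)\in\square$.
\item If $\alpha+\beta=0$, then $\cP(\alpha)+\cP(\beta)$ contains every $(x,y)$ with $x\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi+\eta=x$. In case (i), $\beta\xi-\alpha\eta$ runs through $F$ as $\xi$ does, and \eqref{id1} applies. In case (ii), $\xi^2/\alpha+\eta^2/\beta=x(\xi-\eta)/\alpha$ takes every value.
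\end{proof}

\begin{lemma}\label{Pi}
The set $\Pi=\{(v_1,v_2,v_1^2-dv_2^2):v_1,v_2\in F\}$ is a complete cap of $F^3$. Moreover $\lambda\Pi+\mu\Pi=F^3$ whenever $\lambda,\mu\in\F_q\setminus\{0\}$ and $\lambda+\mu=1$.
\end{lemma}
\begin{proof}
The form $v_1^2-dv_2^2$ vanishes only at $(0,0)$ and represents every element of $F$. Now use \eqref{id2}.
\end{proof}

\begin{lemma}\label{signs}
Let $\alpha_1,\dots,\alpha_k$, $k\le4$, be distinct elements of $\F_q$ and let $\epsilon_1,\dots,\epsilon_k\in\{1,-1\}$. There is $\theta\in F\setminus\F_q$ with $\chi(\alpha_i+\theta)=\epsilon_i$ for all $i$.
\end{lemma}
\begin{proof}
Expand $2^{-k}\sum_{\theta\in F}\prod_i\left(1+\epsilon_i\chi(\alpha_i+\theta)\right)$. By Weil's bound \cite[Theorem 5.41]{LN}, $|\sum_{\theta\in F}\chi(f(\theta))|\le(\deg f-1)q$ for every non-constant squarefree $f\in F[x]$. Thus $q^2/2^k+O(q)>q$ elements of $F$ satisfy the conditions.
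\end{proof}

The next lemma is our tool for completing caps.

\begin{lemma}\label{fibres}
Let $k+l\le21$, let $\Omega$ be a cap of $\AG(k,q)$ and let $\Omega_0\subseteq\Omega$. For each $\w\in\Omega$ let $Y_\w$ be a complete cap of $\AG(l,q)$. Call a secant $\w\w'$ of $\Omega$ {\em heavy} if $\w,\w'\notin\Omega_0$ and $|Y_\w||Y_{\w'}|\ge q^l$. Assume that each point of $\AG(k,q)\setminus\Omega$ is on at least $q^{1/3}$ heavy secants. Then there are affinities $g_\w$ of $\AG(l,q)$, with $g_\w$ the identity for $\w\in\Omega_0$, such that
\[
\bigcup_{\w\in\Omega}\{\w\}\times g_\w(Y_\w)
\]
is a complete cap of $\AG(k+l,q)$. If the assumption holds for the points at infinity too, and some $Y_\w$ is full, then this cap can be taken to be full.
\end{lemma}
\begin{proof}
For any choice of the $g_\w$ the union is a cap, and it is complete in each fibre over $\Omega$. Choose the $g_\w$, $\w\notin\Omega_0$, independently and uniformly in ${\rm AGL}(l,q)$.

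Fix a heavy secant $\w\w'$, scalars $\lambda,\mu\in\F_q\setminus\{0\}$ and $w\in\F_q^l$. Let $H$ be the number of pairs $(y,y')\in Y_\w\times Y_{\w'}$ with $\lambda g_\w(y)+\mu g_{\w'}(y')=w$, and put $\kappa=|Y_\w||Y_{\w'}|/q^l\ge1$. Since ${\rm AGL}(l,q)$ is $2$-transitive, $\mathbb E[H]=\kappa$ and
\[
\mathbb E[H(H-1)]=\frac{|Y_\w|(|Y_\w|-1)\,|Y_{\w'}|(|Y_{\w'}|-1)}{q^l(q^l-1)}\le\kappa^2 .
\]
By the Cauchy--Schwarz inequality, $H>0$ with probability at least $\kappa^2/(\kappa^2+\kappa)\ge1/2$.

Consider a point $(R,w)$ with $R\notin\Omega$. Each heavy secant through $R$ gives an expression $R=\lambda\w+\mu\w'$ with $\lambda+\mu=1$ and $\lambda\mu\ne0$, and $(R,w)$ is covered if the corresponding $H$ is positive. Distinct secants through $R$ share no point of $\Omega$, so these events are independent. Hence $(R,w)$ is uncovered with probability at most $2^{-q^{1/3}}$. Under the additional assumption the same argument, with $\mu=-\lambda$, applies to a direction $(R,w)$ with $R\neq0$, while the directions $(0,w)$ are covered by a full fibre. There are fewer than $q^{22}$ points and directions, so some choice of the $g_\w$ covers all of them.
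\end{proof}

A point of $\PG(2,q)$ off an irreducible conic is on at least $(q-1)/2$ of its secants. So $\cK_1=\cC$ is full. Applying Lemma \ref{fibres} repeatedly with $\Omega=\cC$ and $\Omega_0=\emptyset$, we obtain a full cap $\cK_j$ of $\AG(2j,q)$ of size $(q+1)^j$ for each $j\le10$.

\begin{cor}\label{step}
Let $\Omega_0\subseteq\Omega\subset\AG(k,q)$ be one of the following:
\begin{enumerate}[\rm(a)]
\item $k=2$, $\Omega$ is an ellipse or a parabola, and $|\Omega_0|\le q/3+1$;
\item $k=3$, $\Omega$ is an elliptic paraboloid, and $|\Omega_0|\le q^2/3$;
\item $k=8$, $\Omega=\{(x_1,x_1^2+ds,x_2,x_2^2+ds^2):x_1,x_2\in F,\ s\in\F_q\}$, and $\Omega_0=\cP(1)\times\cP(1)$.
\end{enumerate}
Let $j\ge1$ and $k+2j\le21$. Then every cap $\cX$ of $\AG(k+2j,q)$ lying over $\Omega_0$ is contained in a complete cap of size
\[
|\Omega\setminus\Omega_0|\,(q+1)^j+\sum_{\w\in\Omega_0}\gamma(\cX_\w).
\]
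If $\Omega$ is an ellipse, this cap can be taken to be full.
\end{cor}
\begin{proof}
In Lemma \ref{fibres}, let $Y_\w$ be a smallest complete cap containing $\cX_\w$ if $\w\in\Omega_0$, and $Y_\w=\cK_j$ otherwise. We must check that $\Omega$ is a cap and that each point $R\notin\Omega$ is on at least $q^{1/3}$ secants missing $\Omega_0$. At most $|\Omega_0|$ secants through $R$ meet $\Omega_0$. In case (a) there are at least $(q-3)/2$ secants through $R$, and for an ellipse this includes the points $R$ at infinity. In case (b) there are at least $q(q-1)/2-1$. This settles both cases.

In case (c), write $R=(x_1,y_1,x_2,y_2)$ and $D_i=y_i-x_i^2$. Let $\lambda,\mu\in\F_q\setminus\{0\}$ with $\lambda+\mu=1$, and take two points of $\Omega$ with parameters $(x_1',x_2',s')$ and $(x_1'',x_2'',s'')$. By \eqref{id2}, their combination with coefficients $\lambda,\mu$ is $R$ exactly when $\lambda x_i'+\mu x_i''=x_i$ for $i=1,2$ and
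\begin{equation}\label{defect}
\begin{aligned}
D_1-d(\lambda s'+\mu s'')&=\lambda\mu(x_1'-x_1'')^2,\\
D_2-d(\lambda s'^2+\mu s''^2)&=\lambda\mu(x_2'-x_2'')^2 .
\end{aligned}
\end{equation}
If $R\in\Omega$, both sides of these equations lie in $d\F_q\cap\square=\{0\}$. Then $x_i'=x_i''$, and also $s'=s''$ since the parabola $\{(s,s^2):s\in\F_q\}$ is a cap. Hence $\Omega$ is a cap.

Let $R\notin\Omega$. If $D_i\in d\F_q$, then $D_i-d\alpha\in\square$ for $\alpha=D_i/d$. Otherwise the norm $(D_i-d\alpha)^{q+1}$ is an irreducible quadratic polynomial in $\alpha\in\F_q$, so $D_i-d\alpha\in\square$ for at least $(q-1)/2$ values of $\alpha$. In all cases we can choose $\alpha_1,\alpha_2\in\F_q$ with $D_i-d\alpha_i\in\square$ and $\alpha_2\neq\alpha_1^2$; when both values are forced, the inequality holds because $R\notin\Omega$. The point $(\alpha_1,\alpha_2)$ is on at least $(q-5)/2$ secants of the parabola $\{(s,s^2)\}$ with parameters $s',s''\ne0$. For each of them \eqref{defect} can be solved, since $\lambda\mu\in\square$. This gives as many secants of $\Omega$ through $R$ missing $\Omega_0$.
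\end{proof}

We need the main result of \cite{CCMP} in the following form. For $n=0$ it holds trivially, with two points of a line.

\begin{theorem}[{\cite[Section 3]{CCMP}}]\label{veronese}
For $q>2$, the space $\PG(4n+1,q)$ contains disjoint sets $\cV$ and $\cV'$, each of size $(q^{2n+1}-1)/(q-1)$, such that $\cV\cup\cV'$ is a cap and every point outside it is on a line meeting both $\cV$ and $\cV'$.
\end{theorem}

\begin{defin}
Two subsets $A,B$ of $\F_q^N$ are {\em complementary} if $\lambda A+\mu B=\F_q^N$ for all $\lambda,\mu\in\F_q\setminus\{0\}$.
\end{defin}

Sets containing complementary sets are again complementary.

\begin{prop}\label{lift}
If $\cA$ and $\cB$ are complementary full caps of $\AG(N,q)$, then for every $n\ge0$ there is a complete cap of $\PG(4n+1+N,q)$ of size $(|\cA|+|\cB|)(q^{2n+1}-1)/(q-1)$.
\end{prop}
\begin{proof}
Fix a representative in $\F_q^{4n+2}$ for each point of $\cV\cup\cV'$. Let $\cS$ consist of the points $\langle(p,a)\rangle$ and $\langle(p',b)\rangle$, where $p$ and $p'$ run through the representatives of $\cV$ and $\cV'$ respectively, $a\in\cA$ and $b\in\cB$. Let $\Sigma$ be the subspace formed by the points $\langle(0,w)\rangle$. For fixed $p\neq0$, the points $\langle(p,w)\rangle$ form an affine space with $\Sigma$ at infinity.

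A line disjoint from $\Sigma$ projects bijectively onto a line of $\PG(4n+1,q)$. A line meeting $\Sigma$ lies in the closure of one of the affine spaces above. In both cases it has at most two points in $\cS$, so $\cS$ is a cap.

As $\cA$ and $\cB$ are full, the secants of $\cS$ cover $\Sigma$ and the affine spaces over $\cV\cup\cV'$. Any other point has the form $\langle(\lambda p+\mu p',w)\rangle$ with $\lambda\mu\neq0$, by Theorem \ref{veronese}. Writing $w=\lambda a+\mu b$ with $a\in\cA$, $b\in\cB$, we see that it is on a secant.
\end{proof}

\section{The construction}\label{construction}

We first fix a configuration of $24$ elements of $F\times F$. Given $p_1,\dots,p_{12}\in\cC$ and elements $z_1=z_2$, $z_3=z_4$, $z_5=z_6$ of $F$, define six rectangles
\[
R_j=\{z_j,\ z_j-p_{2j-1}-p_{2j}\}\times\{z_j-p_{2j-1},\ z_j-p_{2j}\},\qquad 1\le j\le6 .
\]
An element $c=(z,z')$ of a rectangle is a {\em cell}, with {\em row} $z$ and {\em column} $z'$. The sets $R_1\cup R_2$, $R_3\cup R_4$ and $R_5\cup R_6$ are the {\em blocks}. Thus a block has three rows, one of them common to its two rectangles, and four columns.

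We choose the $p_i$, and then the $z_j$, one at a time so that:
\begin{itemize}
\item the $24$ elements $\pm\Tr p_i$ are distinct;
\item the nine rows have distinct traces;
\item the twelve columns have distinct traces.
\end{itemize}
This is possible because each step excludes a bounded number of values of a trace, and $\Tr$ takes at least $(q+1)/2$ values on $\cC$. On $R_j$ the difference $z-z'$ takes the values $\pm p_{2j-1},\pm p_{2j}$. Hence {\em the map $(z,z')\mapsto z-z'$ sends the $24$ cells to distinct points of $\cC$}.

Next we attach an element $\theta(z)\in F\setminus\F_q$ to each row and an element $\theta'(z')\in F\setminus\F_q$ to each column. For a cell $c=(z,z')$ we put
\[
W_c=\Tr z'+\theta(z),\qquad W'_c=\Tr z+\theta'(z').
\]
A row has at most four cells and a column has two. By Lemma \ref{signs} we may therefore require that:
\begin{enumerate}[(C1)]
\item $\chi(W_c)=(-1)^j$ for both cells of $R_j$ in the row $z_j$;
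\item $\chi(W_c)$ takes both values $\pm1$ on the other two cells of $R_j$;
\item $\chi(W'_c)$ takes both values $\pm1$ on the two cells of each column.
\end{enumerate}

\begin{lemma}\label{game}
Assign arbitrary signs $\sigma(z)$ to the rows and $\sigma'(z')$ to the columns of a block. Then the block has a cell $c=(z,z')$ with $\chi(W_c)=\sigma(z)$ and $\chi(W'_c)=\sigma'(z')$.
\end{lemma}
\begin{proof}
Take the rectangle $R_j$ of the block for which $(-1)^j=\sigma(z_j)$. By (C2), the first equality holds for a cell of $R_j$ outside the row $z_j$. By (C1), it also holds for the other cell in the same column. By (C3), one of these two cells satisfies the second equality.
\end{proof}

In $F^8=\AG(16,q)$ we use coordinates $(t_1,t_2,v_1,v_2,x_1,y_1,x_2,y_2)$. Let $A$ be the set of points with $\Tr t_1\ne0$, $\Tr t_2\neq0$ and
\[
v_1=v_2=0,\qquad y_1=\frac{x_1^2}{\Tr t_2}-dt_1^2,\qquad y_2=\frac{x_2^2}{\Tr t_1}-dt_2^2 .
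\]
For a cell $c=(z,z')$, let $B_c$ be the set of points with
\[
t_1=z+v_1^2-dv_2^2,\qquad t_2=z'+v_1^2-dv_2^2,\qquad y_1=\frac{x_1^2}{W_c},\qquad y_2=\frac{x_2^2}{W'_c},
\]
and let $B$ be the union of the $24$ sets $B_c$. Then $|A|\le q^8$ and $|B|=24q^8$.

\begin{prop}\label{caps}
The sets $A$ and $B$ are caps.
\end{prop}
\begin{proof}
With respect to the projection $t_1-t_2$, the set $B$ lies over $24$ points of $\cC$ and its fibres are the $B_c$. Each of them is affinely equivalent to $\Pi\times\cP(1)\times\cP(1)$. Hence $B$ is a cap.

Suppose that $P,P',P''\in A$ and $P=\lambda P'+\mu P''$, where $\lambda+\mu=1$ and $\lambda\mu\ne0$. Let $w,w',w''$ be the values of $\Tr t_2$ at these points. Compare the coordinates $y_1$, using \eqref{id2} and \eqref{id1} with $\alpha=\lambda w'$, $\beta=\mu w''$, $\xi=\lambda x_1'$, $\eta=\mu x_1''$. We get
\[
\frac{(w''x_1'-w'x_1'')^2}{ww'w''}=d\,(t_1'-t_1'')^2 .
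\]
The left hand side is in $\square$, so both sides vanish. Thus $t_1'=t_1''$ and $w''x_1'=w'x_1''$. By symmetry $t_2'=t_2''$. Then $w'=w''$, whence $x_1'=x_1''$, and by symmetry $x_2'=x_2''$. So $P'=P''$.
\end{proof}

\begin{theorem}\label{main}
The caps $A$ and $B$ are complementary.
\end{theorem}
\begin{proof}
Fix $\lambda,\mu\in\F_q\setminus\{0\}$ and $P=(T_1,T_2,V_1,V_2,X_1,Y_1,X_2,Y_2)$. We look for a cell $c=(z,z')$ and points $a\in A$, $b\in B_c$ with $P=\lambda a+\mu b$. The coordinates $v_i$ of $b$ have to be $V_i/\mu$. Put $\varphi=(V_1^2-dV_2^2)/\mu^2$. The first two coordinates of $a$ then have to be
\[
t_1(z)=\frac{T_1-\mu\varphi-\mu z}{\lambda},\qquad t_2(z')=\frac{T_2-\mu\varphi-\mu z'}{\lambda}.
\]
At most one row has $\Tr t_1(z)=0$, and at most one column has $\Tr t_2(z')=0$. Hence one of the three blocks contains no such row or column. For a cell $c=(z,z')$ of this block, $P\in\lambda A+\mu B_c$ if and only if
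\begin{align}
\left(X_1,\ Y_1+\lambda d\,t_1(z)^2\right)&\in\cP\left(\lambda\Tr t_2(z')\right)+\cP(\mu W_c), \label{c1}\\
\left(X_2,\ Y_2+\lambda d\,t_2(z')^2\right)&\in\cP\left(\lambda\Tr t_1(z)\right)+\cP(\mu W'_c). \label{c2}
\end{align}
The sum of the two parameters in \eqref{c1} is
\[
\lambda\Tr t_2(z')+\mu W_c=\Tr(T_2-\mu\varphi)+\mu\theta(z).
\]
It does not depend on $z'$, and it is non-zero because $\theta(z)\notin\F_q$. Since $\lambda\mu\Tr t_2(z')$ is a non-zero square of $F$, Lemma \ref{sum}(i) shows that \eqref{c1} is equivalent to $W_c\,\Delta(z)\in\square$, where
\[
\Delta(z)=\left(\Tr(T_2-\mu\varphi)+\mu\theta(z)\right)\left(Y_1+\lambda d\,t_1(z)^2\right)-X_1^2
\]
depends on the row only. In the same way \eqref{c2} is equivalent to $W'_c\,\Delta'(z')\in\square$, where
\[
\Delta'(z')=\left(\Tr(T_1-\mu\varphi)+\mu\theta'(z')\right)\left(Y_2+\lambda d\,t_2(z')^2\right)-X_2^2
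\]
depends on the column only. Put $\sigma(z)=\chi(\Delta(z))$ and $\sigma'(z')=\chi(\Delta'(z'))$, taking the sign $1$ if the argument is zero. The cell given by Lemma \ref{game} satisfies both \eqref{c1} and \eqref{c2}.
\end{proof}

We now turn to completing these caps. Let $A^*\subset F^6$ be obtained from $A$ by deleting the coordinates $v_1,v_2$.

\begin{lemma}\label{Astar}
In $\AG(12,q)$ we have $\gamma(A^*)\le(5+o(1))q^8$.
\end{lemma}
\begin{proof}
Let $P=(T_1,T_2,X_1,Y_1,X_2,Y_2)\notin A^*$. We try to write $P$ as the midpoint of two points of $A^*$ with $t_i=T_i\pm\delta_i$. Call $\delta_i\in F$ {\em admissible} if both $\Tr(T_i+\delta_i)$ and $\Tr(T_i-\delta_i)$ are non-zero. This excludes at most $2q$ values. For admissible $\delta_1,\delta_2$, the condition on the coordinates $x_1,y_1$ is
\begin{equation}\label{mid}
\left(X_1,\ Y_1+dT_1^2+d\delta_1^2\right)\in\cP\left(\tfrac12\Tr(T_2+\delta_2)\right)+\cP\left(\tfrac12\Tr(T_2-\delta_2)\right),
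\end{equation}
and there is a symmetric condition on $x_2,y_2$. Put $\tau=\Tr T_2$ and $\Delta=\tau(Y_1+dT_1^2)-X_1^2$.

If $\tau=0$ and $X_1\ne0$, then \eqref{mid} always holds, by Lemma \ref{sum}(ii). If $\tau\ne0$, then by Lemma \ref{sum}(i) it is equivalent to $\Delta+\tau d\delta_1^2\in\square$. For $\Delta\neq0$ the equation $\xi^2-\tau d\delta_1^2=\Delta$ has $q^2+1$ solutions in $F^2$, so some admissible $\delta_1$ works. For $\Delta=0$ and $\Tr T_1\neq0$ we take $\delta_1=0$. Hence there is an admissible $\delta_1$ satisfying \eqref{mid} for every admissible $\delta_2$, unless
\[
\tau=X_1=0,\qquad\text{or}\qquad \tau\ne0\ \text{ and }\ \Tr T_1=\Delta=0 .
\]
Each of these two exceptional sets has at most $q^9$ points. Neither condition involves $Y_2$, so each set is a union of at most $q^7$ parallel planes. The symmetric condition gives two more such sets.

Therefore the points not covered by the secants of $A^*$ lie in at most $4q^7$ planes. A cap has at most $q+1$ points in a plane, so every cap containing $A^*$ has size at most $q^8+4q^7(q+1)$.
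\end{proof}

Put $A_{16}=A$ and $B_{16}=B$. Lifting this pair would only give dimensions $r\equiv1\pmod 4$, so we add two coordinates $s,s'\in\F_q$. Choose a map $\zeta:\F_q\to\cC$ taking three values, each at most $q/3+1$ times. Let $g(s)\in F^8$ be the vector with $v_1=s^2$, $v_2=\zeta(s)$ and all other coordinates zero. In $\F_q^2\times F^8=\AG(18,q)$ define
\[
A_{18}=\{(s,0,a+g(s)):s\in\F_q,\ a\in A\},\qquad
B_{18}=\{(s'^2,s',b):s'\in\F_q,\ b\in B\}.
\]
Write $v_1=\rho+\rho'\iota$, where $\rho,\rho'\in\F_q$ and $\iota\in F\setminus\F_q$ is fixed. In the coordinates $(s,\rho)$ the set $A_{18}$ lies over a parabola, and its fibres are copies of $A$. The set $B_{18}$ is the product of a parabola and $B$. So both are caps. They are complementary: given $\lambda,\mu$ and a point, its second coordinate determines $s'$, its first coordinate then determines $s$, and Theorem \ref{main} provides $a$ and $b$.

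\begin{prop}\label{structure}
Let $N\in\{16,18\}$. With respect to the projection $v_2$, the cap $A_N$ lies over at most three points of an ellipse, its fibres lie in the hyperplane $\rho'=0$, and the sum of $\gamma$ over its non-empty fibres is at most $(5+o(1))q^{N/2}$. With respect to the projection $t_1-t_2$, the cap $B_N$ lies over $24$ points of an ellipse, and the corresponding sum is at most $(48+o(1))q^{N/2}$.
\end{prop}
\begin{proof}
Only the two sums need a proof. The single fibre of $A_{16}$ lies over the point $v_1=0$, which is on some ellipse. By Corollary \ref{step}(a) it has $\gamma\le(q+1)^7+\gamma(A^*)$.

A fibre of $A_{18}$ lies over the point $(s',\rho')=(0,0)$. Its fibre over that point lies, in the coordinates $(s,\rho)$, over at most $q/3+1$ points of a parabola, with fibres $A^*$. Apply Corollary \ref{step}(a) twice to each of the three fibres of $A_{18}$. The sum is at most $3(q+1)^8+3(q+1)^7+q\,\gamma(A^*)$. For both values of $N$ the bound now follows from Lemma \ref{Astar}.

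Each fibre of $B_N$ is affinely equivalent to $\cP(1)\times\cP(1)\times\Pi_N$, where $\Pi_{16}=\Pi$ and $\Pi_{18}$ is the product of $\Pi$ and a parabola of $\AG(2,q)$. The parabola is complete, so Lemma \ref{Pi} shows that $\Pi_N$ is a complete cap of $\AG(N-10,q)$. Its size is $q^{N/2-4}$. By Corollary \ref{step}(c), each of the $24$ fibres has
\[
\gamma\le q^5(q+1)^{N/2-5}+q^4\,q^{N/2-4}=(2+o(1))q^{N/2}. \qedhere
\]
\end{proof}

One more application of Corollary \ref{step}(a), with an ellipse, gives the following.

\begin{cor}\label{pair}
For $N\in\{16,18\}$ there are complementary full caps $\cA_N\supseteq A_N$ and $\cB_N\supseteq B_N$ of $\AG(N,q)$ with $|\cA_N|\le(6+o(1))q^{N/2}$ and $|\cB_N|\le(49+o(1))q^{N/2}$.
\end{cor}

\begin{theorem}\label{odd}
There is an absolute constant $q_0$ such that $t_2(r,q)<56\,q^{(r-1)/2}$ for every odd $q\ge q_0$ and every odd $r\ge19$.
\end{theorem}
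\begin{proof}
If $r\equiv1\pmod4$, this follows from Theorem \ref{veronese}. Otherwise $r=4n+19$ with $n\ge0$. Proposition \ref{lift}, applied to $\cA_{18}$ and $\cB_{18}$, gives a complete cap of size at most $(55+o(1))\,q^9\cdot q^{2n+1}/(q-1)$. Here the term $o(1)$ does not depend on $n$, and $2n+9=(r-1)/2$.
\end{proof}

Theorem \ref{odd} together with \cite{CCMP} and \cite{PS} yields the next statement. For fixed $r$, the finitely many small values of $q$ only affect the constant.

\begin{cor}
For each fixed odd $r\notin\{3,7,11,15\}$ we have $t_2(r,q)=\Theta\left(q^{(r-1)/2}\right)$, as $q$ runs through all prime powers.
\end{cor}

\section{Spaces of even dimension}

Put $m=2\sqrt q$ if $q$ is a square, and $m=\lceil2\sqrt{q\log q}\,\rceil$ otherwise. The first case of the next lemma is the idea behind Davydov's saturating set of size $3\sqrt q-1$ in $\PG(2,q)$, see \cite{D}. The second is a standard random choice.

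\begin{lemma}\label{U}
There are complementary subsets $U,U'$ of $\F_q$, each of size at most $m$.
\end{lemma}
\begin{proof}
If $q$ is a square, let $U'=\F_{\sqrt q}$ and $U=U'\cup\beta U'$, where $\beta\in\F_q\setminus U'$. For all non-zero $\lambda,\mu$, at least one of the pairs $\{\lambda,\mu\}$, $\{\lambda\beta,\mu\}$ is a basis of $\F_q$ over $\F_{\sqrt q}$.

Otherwise let $U$ be any $m$-subset, and let $U'$ be formed by $m$ independent uniformly random elements. For given $\lambda,\mu,w$, the probability that $w\notin\lambda U+\mu U'$ is $(1-m/q)^m\le q^{-4}$. There are fewer than $q^3$ such triples.
\end{proof}

\begin{prop}\label{oddpair}
For $N\in\{16,18\}$ there are complementary full caps of $\AG(N+3,q)$ of size $O(m\,q^{N/2+1})$.
\end{prop}
\begin{proof}
Let $Q(\xi,u)=\xi^2-\nu u^2$, where $\nu$ is a non-square of $\F_q$. Let $e\in\F_q^N$ be the vector with $\rho'=1$ and all other coordinates zero. We add three coordinates $(\xi,\xi',u)$ and define
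\begin{align*}
A^+&=\{(\xi,\,0,\,u,\ a+Q(\xi,u)e):\xi\in\F_q,\ u\in U,\ a\in A_N\},\\
B^+&=\{(Q(\xi',u),\,\xi',\,u,\ b):\xi'\in\F_q,\ u\in U',\ b\in B_N\}.
\end{align*}
These sets are complementary. Indeed, the third coordinate of a given point is obtained from Lemma \ref{U}. Its second and first coordinates then determine $\xi'$ and $\xi$, and the remaining ones are obtained because $A_N$ and $B_N$ are complementary.

In the coordinates $(\xi,u,\rho')$, the set $A^+$ lies over at most $qm$ points of the elliptic paraboloid $\rho'=Q(\xi,u)$. Its fibres are copies of $A_N$, with $\xi'$ in the role of $\rho'$. In the coordinates $(\xi,\xi',u)$, the set $B^+$ lies over at most $qm$ points of an elliptic paraboloid, and its fibres are copies of $B_N$. Hence both sets are caps.

Let $\cX$ be either $A^+$ or $B^+$, and project it by $v_2$ or $t_1-t_2$ respectively. Then $\cX$ lies over a set $\Omega_0$ of at most $24$ points of an ellipse $\Omega$. Each fibre $\cX_\w\subset\AG(N+1,q)$, $\w\in\Omega_0$, lies in turn over at most $qm\le q^2/3$ points of the paraboloid above, and its fibres are copies of one of the fibres in Proposition \ref{structure}. By Corollary \ref{step}(b),
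\begin{equation}\label{gam}
\gamma(\cX_\w)\le q^2(q+1)^{N/2-1}+qm\cdot O(q^{N/2})=O(m\,q^{N/2+1}).
\end{equation}

It remains to fill the fibres over $\Omega\setminus\Omega_0$. For this we use two complete caps of $\AG(N+1,q)$. The first, $L$, has size $q^2(q+1)^{N/2-1}$ and is given by Corollary \ref{step}(b) applied to the empty set. The second is
\[
M=(\{0\}\times\cA_N)\cup(\{1\}\times\cB_N).
\]
By Corollary \ref{pair} the cap $M$ is full and $|M|=O(q^{N/2})$. Moreover $|M|\ge q^{N/2}$, since $|\cA_N||\cB_N|\ge q^N$. Therefore $|L||M|\ge q^{N+1}$, and also $|L|^2\geq q^{N+1}$.

In Lemma \ref{fibres}, let $Y_\w$ be a smallest complete cap containing $\cX_\w$ for $\w\in\Omega_0$. Put $Y_\w=L$ for $\lceil\sqrt q\,\rceil$ points of $\Omega\setminus\Omega_0$, and $Y_\w=M$ for the others. A point of $\PG(2,q)\setminus\Omega$ is joined to the points carrying $L$ by at least $\sqrt q/2$ lines. At most two of these lines are tangent and at most $24$ meet $\Omega_0$. The others, at least $q^{1/3}$ in number, are heavy secants. So $\cX$ is contained in a full cap. By \eqref{gam} its size is at most
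\[
O(m\,q^{N/2+1})+\lceil\sqrt q\,\rceil\,|L|+(q+1)|M|=O(m\,q^{N/2+1}). \qedhere
\]
\end{proof}

\begin{theorem}\label{even}
There are absolute constants $q_0$ and $C$ such that, for every odd $q\ge q_0$ and every even $r\ge20$,
\[
t_2(r,q)\le C\,q^{(r-1)/2}\ \text{ if $q$ is a square},\qquad t_2(r,q)\le C\,q^{(r-1)/2}\sqrt{\log q}\ \text{ otherwise}.
\]
\end{theorem}
\begin{proof}
Write $r=4n+1+(N+3)$ with $N\in\{16,18\}$ and $n\ge0$. Propositions \ref{oddpair} and \ref{lift} give a complete cap of $\PG(r,q)$ of size $O(m\,q^{N/2+1+2n})=O(m\,q^{r/2-1})$.
\end{proof}

\begin{remark}
For odd $q$, our method does not reach the odd dimensions $3$, $7$, $11$, $15$ or the even dimensions below $20$. In even dimension over a field of non-square order, the factor $\sqrt{\log q}$ enters through Lemma \ref{U} alone: complementary subsets of $\F_q$ of size $O(\sqrt q)$ would remove it for all even $r\ge20$.
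\end{remark}

\end{document}
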